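\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}\newcommand{\Sp}{\mathbb S}
\newcommand{\Zo}{\mathbb Z^2_{\mathrm{odd}}}
\newcommand{\HH}{\mathcal H}\newcommand{\NN}{\mathcal N}\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}\newcommand{\mm}{\mathsf m}\newcommand{\TT}{\mathtt T}
\newcommand{\eps}{\varepsilon}\newcommand{\de}{\delta}\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\bf A short proof of chaotic-like transfers of energy\\ in Hamiltonian PDEs}
\author{Claude}
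\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giuliani, Guardia, Martin and Pasquali obtained horseshoes and transition chains for the normal forms of three cubic PDEs on $\T^2$, and from them solutions that exchange energy at prescribed times or among prescribed modes. We give a much shorter proof of their results for the Beam and Hartree equations. The transverse connections behind the horseshoe and the chains come from a normally hyperbolic sphere and Sard's theorem. For the third equation, the real Wave equation, we show that the statements are false, because third harmonics are resonant. We prove them for the complex Wave equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Small solutions of a resonant Hamiltonian PDE on a torus follow its Birkhoff normal form for a long time. An orbit of the normal form that moves energy between Fourier modes therefore yields a solution that does the same. For Schr\"odinger equations this principle has produced periodic beating among a few modes \cite{GV,GT,HP} and transfer of energy to high frequencies \cite{CKSTT,GK}. These constructions start from integrable subsystems of the normal form.

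Giuliani, Guardia, Martin and Pasquali \cite{GGMP} used a non-integrable subsystem, made of $N$ weakly coupled resonant tuples, and found two new kinds of motion:
\begin{itemize}
\item one tuple beats periodically while another beats at freely chosen times;
\item the beating passes from tuple to tuple in a freely chosen order.
\end{itemize}
Most of their work goes into transversality. They compute a Melnikov potential for a heteroclinic manifold and compare it with the potential of a homoclinic manifold that depends singularly on a second parameter. They then pass from saddles to periodic orbits, and finally study an $(N-1)\times(N-1)$ Hessian. We know of no other proof; the note \cite{GGMP2} surveys the same one.

Here the horseshoe and the transition chains are obtained without Melnikov theory, from the one-page argument of Section \ref{sec:het}. Apart from textbook material, we quote only three general theorems of hyperbolic dynamics, stated in Section \ref{sec:tools}. No result of \cite{GGMP} is used.

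One part of \cite{GGMP} cannot be reproved. Its theorems are stated for both the Beam equation and the real Wave equation, and for the latter they are false (Proposition \ref{prop:false}).

\subsection{Main results}

We begin with real solutions of the Beam equation
\begin{equation}\label{Beam}
u_{tt}+\Delta^2u+u^3=0,\qquad x\in\T^2 .
\end{equation}
As in \cite{GGMP,Pro}, the Fourier support is taken in the set $\Zo$ of integer vectors with odd first and even second component. The equation preserves this property. Let $\NN$ be the normal form, that is, the quadratic part of the Hamiltonian plus its resonant quartic monomials. Let $V_\Lambda$ be the space of states supported on a union
\[
\Lambda=\{n^{(r)}_j:\ 1\le r\le N,\ 1\le j\le4\}\subset\Zo
\]
of $N$ disjoint resonant tuples. We call $\Lambda$ \emph{$\eta$-admissible} if it satisfies the non-resonance conditions of Definition \ref{def:adm} and, for some $R\geq 1$,
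\begin{equation}\label{annulus}
R(1-\eta)\le|n|\le R(1+\eta)\qquad\text{for all }n\in\Lambda .
\end{equation}
Write $\Sigma=\N^\Z$ and let $\sigma$ be the shift on $\Sigma$. The next three theorems are Theorems 1.1, 1.3 and 1.4 of \cite{GGMP} for equation \eqref{Beam}.

\begin{teor}\label{thm:geo}
Let $N\ge2$, let $\eta$ be small enough and let $\Lambda$ be $\eta$-admissible. Then $V_\Lambda$ is invariant under the flow of $\NN$, and the restricted flow has the following properties.
\begin{itemize}
\item[(i)] If $N=2$, there is a transverse section $\Pi$ whose Poincar\'e map, defined on an open subset of $\Pi$, has an invariant set homeomorphic to $\Sigma\times\T^5$. On this set the map is topologically conjugate to $(\omega,\theta)\mapsto(\sigma\omega,\theta+f(\omega))$, with $f:\Sigma\to\R^5$ continuous.
\item[(ii)] There are partially hyperbolic invariant tori $\T_1,\dots,\T_N$ of dimension $2(N+1)$ such that, for any neighborhoods $V_r$ of $\T_r$ and any sequence $(p_i)_{i\ge1}$ in $\{1,\dots,N\}$, some orbit visits $V_{p_1},V_{p_2},\dots$ at increasing times.
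\end{itemize}
\end{teor}

\begin{remark}\label{rmk:many}
For every $\eta>0$ and all large $R$ there are $\eta$-admissible sets in the annulus \eqref{annulus}. They are generic there: only finitely many proper algebraic relations are excluded, and these do not depend on $\eta$ or $R$. See Appendix \ref{app:sets}.
\end{remark}

We say that a solution of \eqref{Beam} has \emph{profiles} $K_1,\dots,K_N:\R\to[0,1]$ on $[0,\de^{-2}T]$ if on that interval
\begin{equation}\label{form}
u(t,x)=\frac{\de}{\sqrt2}\sum_{n\in\Lambda}|n|^{-1}\big(a_n(t)e^{\ii n\cdot x}+\overline{a_n(t)}e^{-\ii n\cdot x}\big)+\mathcal R(t,x),
\end{equation}
where $\sup_t\|\mathcal R\|_{H^s}\lesssim_s\de^3$ for all $s\ge0$ and
\[
|a_{n_1^{(r)}}(t)|^2=|a_{n_3^{(r)}}(t)|^2=1-|a_{n_2^{(r)}}(t)|^2=1-|a_{n_4^{(r)}}(t)|^2=K_r(\de^2t).
\]
(The remainder in \cite{GGMP} is of order $\de^{3/2}$.) All profiles below are independent of $\de$.

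\begin{teor}\label{thm:times}
Let $N=2$ and $0<\eps\ll1$. Let $\Lambda$ be $\eta$-admissible, with $\eta$ small in terms of $\eps$. For every large enough $\TT$ there are $M_0>0$ and a $\TT$-periodic function $Q$, with $\min Q<\eps$ and $\max Q>1-\eps$, such that the following holds for $M\ge M_0$ and $0<\de<\de_0(\Lambda,M,\TT)$.

Given integers $m_1,\dots,m_k\ge M_0$ with $\sum m_j\le M-k$, equation \eqref{Beam} has a solution with profiles $K_1,K_2$ on $[0,\de^{-2}M\TT]$ such that:
\begin{itemize}
\item \textbf{First tuple.} $|K_1(t)-Q(t)|\le\eps$ for all $t\in\R$.
\item \textbf{Second tuple.} There are times $0=t_0<\bar t_1<t_1<\dots<\bar t_k<t_k$ with
\[
K_2(t_j)=\tfrac12,\qquad m_j\TT<t_j-t_{j-1}<(m_j+1)\TT .
\]
On $(t_{j-1},\bar t_j)$ one has $K_2>\frac12$ and $\sup K_2\ge1-\eps$. On $(\bar t_j,t_j)$ one has $K_2<\frac12$ and $\inf K_2\le\eps$.
\end{itemize}
\end{teor}

\begin{teor}\label{thm:travel}
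Let $N,k\ge2$ and $0<\eps\ll1$. Let $\Lambda$ be $\eta$-admissible, with $\eta$ small in terms of $N$ and $\eps$, and let $Q$ be given by Theorem \ref{thm:times} for two of its tuples. There are $T,\de_0>0$ such that, for $0<\de<\de_0$ and every $\omega\in\{1,\dots,N\}^k$, equation \eqref{Beam} has a solution with profiles $K_1,\dots,K_N$ on $[0,\de^{-2}T]$ of the following kind. There are times $0=\alpha_1<\beta_1<\dots<\alpha_k<\beta_k=T$, with $\beta_p-\alpha_p\gtrsim|\ln\eps|$, and shifts $t_p>0$ such that:
\begin{itemize}
\item \textbf{Beating.} On $[\alpha_p,\beta_p]$ one has $|K_{\omega_p}(t)-Q(t-t_p)|\le\eps$, and $K_r\le\eps$ for $r\ne\omega_p$.
\item \textbf{Transition.} On $[\beta_p,\alpha_{p+1}]$ one has $\sup K_r\ge1-\eps$ for every $r$.
\end{itemize}
\end{teor}

\paragraph{Hartree and Wave equations.} The same proofs apply to complex-valued solutions of
\begin{align}
\ii u_t&=\Delta u+(V\star|u|^2)u,\label{Hartree}\\
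u_{tt}&=\Delta u-|u|^2u.\label{Wave}
\end{align}
Here $V$ is real, even and integrable, and $V\star$ multiplies the $j$-th Fourier coefficient by $V_j$.

\begin{teor}\label{thm:other}
Theorems \ref{thm:geo}, \ref{thm:times} and \ref{thm:travel} also hold in the following cases.
\begin{itemize}
\item[(a)] For \eqref{Hartree}, with $u=\de\sum_\Lambda a_ne^{\ii n\cdot x}+\mathcal R$ in place of \eqref{form}. Admissibility is replaced by condition $1_\Lambda$ of Definition \ref{def:adm}, the bound $|V_j-1|\le\eta$ for $j\in\Lambda-\Lambda$, and
\begin{equation}\label{nondegV}
\sum_{i,j=1}^4(-1)^{i+j}V_{n_i^{(r)}-n_j^{(s)}}\ne0\qquad\text{for }r\ne s.
\end{equation}
\item[(b)] For \eqref{Wave}, with $u=\de\sum_\Lambda(2|n|)^{-1/2}a_ne^{\ii n\cdot x}+\mathcal R$ in place of \eqref{form}.
\end{itemize}
In Theorem \ref{thm:geo}(i) the fiber becomes $\T^6$. It remains $\T^5$ in case (b) if the lengths $|n|$, $n\in\Lambda$, are integers.
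\end{teor}

The Wave equation of \cite{GGMP} is \eqref{Wave} for \emph{real} $u$. Its normal form contains the monomials $a_n^3\overline{a_{3n}}$, because $|n|+|n|+|n|=|3n|$. No choice of $\Lambda$ avoids this resonance.

\begin{prop}\label{prop:false}
Consider real solutions of $u_{tt}-\Delta u+u^3=0$ on $\T^2$.
\begin{itemize}
\item[(i)] If $\Lambda\subset\Zo$ is finite and nonempty, then $V_\Lambda$ is not invariant under $\NN$.
\item[(ii)] Let $F\subset\Z^2\setminus\{0\}$ be finite and $T>0$. Suppose that a family of solutions satisfies $u=\sum_{n\in F}u_n(t)e^{\ii n\cdot x}+o(\de)$ with $u_n=O(\de)$, uniformly on $[0,\de^{-2}T]\times\T^2$ as $\de\to0$. Then $u=o(\de)$.
\end{itemize}
Hence Theorems 1.1, 1.3 and 1.4 of \cite{GGMP} fail for this equation.
\end{prop}

\paragraph{Comments on the statements.}
\begin{itemize}
\item \textbf{The fiber $\T^5$.} For $N=2$ the symmetry group is $\T^6$. To obtain the fiber $\T^5$ stated in \cite{GGMP} we exhibit an additional conserved angle.
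\item \textbf{The function $Q$.} Each excursion of the second tuple shifts the phase of the first, whereas Theorem \ref{thm:times} is uniform in the number of excursions. This accumulation is not addressed in \cite{GGMP}. We cancel it by using two homoclinic orbits whose shifts have opposite signs. Our $Q$ is $\TT$-periodic, as the statement requires, but its least period is $\TT/n$ for some integer $n$. The construction in \cite{GGMP} has $n=1$.
\item \textbf{Transitions.} In our proof of Theorem \ref{thm:travel} the tuples reach the level $1-\eps$ one after another. In \cite{GGMP} they do so along a single connection.
\end{itemize}

\section{Ideas and plan of the proof}

\paragraph{Step 1.} In Sections \ref{sec:nf} and \ref{sec:red} we reduce the PDEs to a Hamiltonian system with $N$ degrees of freedom. The reduced system is that of \cite{GGMP}, and the conditions on $\Lambda$ go back to \cite{CKSTT}. In place of a normal form transformation we integrate by parts once in a Wiener algebra, as in \cite{CDS,CF}.

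\paragraph{Step 2.} Section \ref{sec:dyn} proves Theorem \ref{thm:geo}. Each tuple moves on a sphere, and it is enough to couple two tuples at a time. The states in which tuple $2$ was at rest in the remote past contain a hypersurface, and so do the states in which tuple $1$ comes to rest in the future. These hypersurfaces are transverse \emph{already in the uncoupled system}. They meet in a one-parameter family of orbits along which tuple $1$ hands its energy to tuple $2$. With coupling, the energy is not constant in this family. By Sard's theorem, almost every value it takes carries a transverse heteroclinic orbit.

\paragraph{Step 3.} Sections \ref{sec:times} and \ref{sec:travel} prove Theorems \ref{thm:times} and \ref{thm:travel} by shadowing. The first needs orbits along which tuple $1$ keeps beating. We find them by reversibility \cite{Dev} and a computation of the kind used for separatrix maps \cite{PT}. It involves one integral of Melnikov type \cite{Mel}, which need not be evaluated.

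\medskip
Equations \eqref{Beam}, \eqref{Hartree} and \eqref{Wave} are treated together, so Theorem \ref{thm:other} is proved along the way.

\section{The normal form and the approximation argument}\label{sec:nf}

Put $\la_n=|n|^\kappa$, with $\kappa=1$ for \eqref{Wave} and $\kappa=2$ otherwise. A \emph{resonant tuple} consists of four distinct modes with
\[
n_1-n_2+n_3-n_4=0,\qquad\la_{n_1}-\la_{n_2}+\la_{n_3}-\la_{n_4}=0 .
\]

\begin{defi}\label{def:adm}
Let $\eta\le1/10$. A union $\Lambda\subset\Zo$ of $N$ disjoint resonant tuples is $\eta$-admissible if it satisfies \eqref{annulus} and the following conditions, for all $n,n',n''\in\Lambda$.
\begin{itemize}
\item[$1_\Lambda$] If $n'\notin\{n,n''\}$ and $\la_n-\la_{n'}+\la_{n''}=\la_{n-n'+n''}$, then $n,n',n''$ are three consecutive vertices of one tuple.
\item[$2_\Lambda$] In each tuple, $|n_1|\ne|n_2|$ and $|n_1|\ne|n_4|$.
\item[$3_\Lambda$] (Beam equation only.) $\la_n+\la_{n'}+\la_{n''}\ne\la_{n+n'+n''}$.
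\end{itemize}
\end{defi}

For \eqref{Hartree} the unknowns are the Fourier coefficients $a_n=u_n$. For the other two equations they are
\[
a_n=\sqrt{\la_n/2}\,(u_n-\ii\dot u_n/\la_n),\qquad\text{so that}\qquad \dot a_n=\ii\la_na_n+\ii(2\la_n)^{-1/2}(|u|^2u)_n .
\]
For complex $u$ we add the unknowns $a_n^-$, for which both formulas hold with $-\ii$ in place of $\ii$. In $V_\Lambda$ all unknowns vanish except the $a_n$ with $n\in\Lambda$.

Each equation has the form $\dot v=Lv+\CC(v)$ in the space of sequences with norm $\|v\|=\sum e^{|n|}|v_n|$. The maps $e^{tL}$ are isometries, and $\CC$ is a bounded cubic map by Young's inequality. For $v\in V_\Lambda$,
\[
\CC^t(v):=e^{-tL}\CC(e^{tL}v)=\sum_\xi e^{\ii\xi t}\CC_\xi(v)
\]
is a \emph{finite} sum, and the vector field of $\NN$ at $v$ is $Lv+\CC_0(v)$.

This vector field is tangent to $V_\Lambda$. Indeed, for \eqref{Beam} its cubic terms correspond to relations $\pm\la_n\pm\la_{n'}\pm\la_{n''}=\la_{\pm n\pm n'\pm n''}$, with the same signs on both sides. Two or three minus signs make the left side negative, by \eqref{annulus}. Three plus signs are excluded by $3_\Lambda$. With one minus sign the fourth mode lies in $\Lambda$, by $1_\Lambda$. For the other equations only the last case occurs. For \eqref{Wave} the left side is then positive, so the unknowns $a_n^-$ are not forced resonantly.

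\begin{lem}\label{lem:approx}
Let $T>0$ and let $\mathtt a(t)\in V_\Lambda$ solve $\dot{\mathtt a}=\CC_0(\mathtt a)$, with $|\mathtt a_n|\le1$. For $\de<\de_0$, the solution of the PDE with $v(0)=\de\mathtt a(0)$ exists on $[0,\de^{-2}T]$ and satisfies
\[
\|v(t)-\de e^{tL}\mathtt a(\de^2t)\|\le C\de^3 .
\]
The constants $\de_0$ and $C$ depend only on the equation, $\Lambda$ and $T$.
\end{lem}

\begin{proof}
Write $v=\de e^{tL}b$. Then
\[
b(t)-\mathtt a(\de^2t)=\de^2\int_0^t\big[\CC^s(b(s))-\CC^s(\mathtt a(\de^2s))\big]ds+\de^2\sum_{\xi\ne0}\int_0^te^{\ii\xi s}\CC_\xi(\mathtt a(\de^2s))\,ds .
\]
The last term is $O(\de^2)$ by integration by parts. The maps $\CC^s$ are Lipschitz on bounded sets, uniformly in $s$. So, as long as the left side has norm at most $1$, Gronwall's lemma bounds it by $C\de^2$. For small $\de$ this bound persists up to time $\de^{-2}T$.
\end{proof}

\section{Reduction to a system on spheres}\label{sec:red}

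With $I_n=|a_n|^2$, the equations on $V_\Lambda$ are $\dot a=\ii\partial_{\bar a}\NN$, where
\begin{equation}\label{NF}
\NN=\sum_n\la_nI_n+g\Big(\sum_{n,m}c_{nm}I_nI_m+8\sum_rc_r\,\mathrm{Re}\big(a_{n_1^{(r)}}\overline{a_{n_2^{(r)}}}a_{n_3^{(r)}}\overline{a_{n_4^{(r)}}}\big)\Big).
\end{equation}
For \eqref{Beam} and \eqref{Wave}, the quartic energies are the means of $u^4/4$ and $|u|^4/2$. They give $g=\frac38R^{-4}$ and $g=\frac18R^{-2}$ respectively, and
\[
c_{nn}=\frac{R^{2\kappa}}{\la_n^2},\qquad c_{nm}=\frac{2R^{2\kappa}}{\la_n\la_m}\quad(n\ne m),\qquad c_r=R^{2\kappa}\prod_{j=1}^4\la_{n_j^{(r)}}^{-1/2}.
\]
For \eqref{Hartree} one has $g=-\frac12$, $c_{nn}=V_0$ and $c_{nm}=V_0+V_{n-m}$, and $c_r$ is the mean of $V_j$ over the sides $j$ of the $r$-th tuple. In all cases $c_{nn},c_r=1+O(\eta)$ and $c_{nm}=2+O(\eta)$ for $n\neq m$.

The Hamiltonian depends on the arguments of the $a_n$ only through $\psi_r=\sum_j(-1)^{j+1}\arg a_{n_j^{(r)}}$. Hence the set where the actions of each tuple have the form $(K_r,1-K_r,K_r,1-K_r)$ is invariant. On it $\sum\la_nI_n$ is constant, and $\NN=\text{const}+4g\HH$ with
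\begin{equation}\label{model}
\HH=\sum_r\HH_r+\sum_{r<s}d_{rs}K_rK_s,\qquad\HH_r=K_r(1-K_r)(A_r+B_r\cos\psi_r)+e_rK_r .
\end{equation}
The coefficients satisfy
\begin{equation}\label{hyp}
A_r-1,\ B_r-2,\ e_r,\ d_{rs}=O(\eta),\qquad d_{rs}=d_{sr}\ne0\quad(r\ne s).
\end{equation}
To check the last property, note that $2d_{rs}=\sum_{i,j}(-1)^{i+j}c_{n_i^{(r)}n_j^{(s)}}$. For \eqref{Hartree} this is the sum \eqref{nondegV}. Otherwise $d_{rs}=R^{2\kappa}D_rD_s$, where, in terms of the frequencies $\la_1,\dots,\la_4$ of the $r$-th tuple,
\[
D_r=\frac1{\la_1}-\frac1{\la_2}+\frac1{\la_3}-\frac1{\la_4}=\frac{(\la_1+\la_3)(\la_1-\la_2)(\la_1-\la_4)}{\la_1\la_2\la_3\la_4}\ne0
\]
by $2_\Lambda$. Our study of $\HH$ uses only \eqref{hyp}.

We multiply time by $4|g|$ and, if $g<0$, reverse the sign of all angles. The equations become
\begin{equation}\label{eqs}
\dot K_r=B_rK_r(1-K_r)\sin\psi_r,\qquad\dot\psi_r=(1-2K_r)(A_r+B_r\cos\psi_r)+F_r,
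\end{equation}
where $F_r=e_r+\sum_{s\ne r}d_{rs}K_s$. They are reversible under $\psi\mapsto-\psi$, and they imply
\begin{equation}\label{work}
\dot\HH_r=-\sum_{s\ne r}d_{rs}K_s\dot K_r .
\end{equation}
Put $X_r+\ii Y_r=\sqrt{K_r(1-K_r)}\,e^{\ii\psi_r/2}$ and $Z_r=K_r-\frac12$. The point $z_r=(X_r,Y_r,Z_r)$ lies on the sphere $\Sp$ of radius $\frac12$ and solves the equations of an Euler top with an added rotation (we omit the index $r$):
\begin{equation}\label{top}
\dot X=\big((A-B)Z-\tfrac F2\big)Y,\qquad\dot Y=\big(\tfrac F2-(A+B)Z\big)X,\qquad\dot Z=2BXY .
\end{equation}
This is a smooth flow on the product $\Sp^N$. The sets $\{K_r=0\}$ and $\{K_r=1\}$ are invariant. The flow commutes with the \emph{half-turns} $(X_r,Y_r)\mapsto(-X_r,-Y_r)$, which amount to $\psi_r\mapsto\psi_r+2\pi$.

To return to $V_\Lambda$, let $G\cong\T^{3N}$ be the group of phase vectors $\varphi$ with $\varphi_1-\varphi_2+\varphi_3-\varphi_4=0$ in each tuple. For $z\in\Sp^N$ with all $K_r<1$, define $\pi(z,\varphi)\in V_\Lambda$ in each tuple by
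\[
a_{n_j}=\sqrt K\,e^{\ii\psi/2}e^{\ii\varphi_j}\quad(j=1,3),\qquad a_{n_j}=\sqrt{1-K}\,e^{\ii\varphi_j}\quad(j=2,4).
\]
Where all $K_r>0$, the map $\pi$ is a finite covering of its image. There the flow of $\NN$ lifts to \eqref{top} together with an equation that gives $\dot\varphi$ as a function of $z$. By continuity, every orbit of \eqref{top} with all $K_r<1$ corresponds to orbits of $\NN$. By Lemma \ref{lem:approx}, the functions $K_r(4|g|t)$ are then the profiles of a solution of the PDE. Since $4|g|\le2$, it suffices to prove Theorems \ref{thm:times} and \ref{thm:travel} for orbits of \eqref{top}.

\section{Dynamics of the reduced system: Proof of Theorem \ref{thm:geo}}\label{sec:dyn}

\subsection{Three classical theorems}\label{sec:tools}

\paragraph{(H1) Normal hyperbolicity} (\cite{Fen}, \cite[Theorem 4.1]{HPS}). Consider a compact invariant manifold without boundary of a smooth flow. Suppose that its normal bundle splits into a contracted and an expanded part, whose rates exceed the tangential growth rate in both directions of time. Then every $C^1$-close vector field has a nearby invariant manifold, whose local unstable manifold is backward invariant and $C^1$-close to the original one.

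\paragraph{(H2) Horseshoes} (\cite{Shi}, \cite[Chapter III]{Mos}, \cite[Chapter 6]{KH}). Consider a flow in dimension three. If two hyperbolic periodic orbits are joined by transverse heteroclinic orbits in both directions, then each has transverse homoclinic points arbitrarily close to any point of these connections. Let $\gamma$ be a transverse homoclinic orbit to $P$, and $S$ a small transverse disc centered on $\gamma$. The first return map to $S$ has an invariant set on which it is conjugate to $\sigma:\Sigma\to\Sigma$. The orbits through this set can be confined to any given neighborhood of $P\cup\gamma$.

\paragraph{(H3) Shadowing} (\cite[Section 18.1]{KH}, \cite{Pal}). Let $\Gamma$ be a finite union of hyperbolic periodic orbits and of transverse homoclinic or heteroclinic orbits between them. A \emph{$\zeta'$-chain} is a finite or infinite sequence of orbit arcs in $\Gamma$, each of duration at least $1$ and starting at distance less than $\zeta'$ from the end of the previous one. The first and last arcs, if any, are half-infinite. For each $\zeta>0$ there is $\zeta'>0$, uniform under small perturbations of the flow, with the following properties.
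\begin{itemize}
\item[(a)] Every $\zeta'$-chain is followed by an orbit. That is, the orbit splits into consecutive arcs which stay within $\zeta$ of the corresponding arcs of the chain, and whose durations differ from theirs by at most $\zeta$.
\item[(b)] If two chains agree up to the end of some arc, then after one time translation their orbits stay within $\zeta$ of each other at all times up to the end of that arc.
\end{itemize}
No further reparametrization is needed in (a) or (b), because orbits that stay close in a hyperbolic set are exponentially close \cite[Proposition 6.4.16]{KH}. The differences of their return times to sections are thus bounded by a geometric series.

We apply (H2) and (H3) within a level of $\HH$. Hyperbolicity of periodic orbits and transversality of connections always refer to that level.

\subsection{Periodic orbits}

For $\eta=0$ the tuples are uncoupled, and each has the solutions
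\[
\psi=\pm\tfrac{2\pi}3,\qquad K=\chi(\pm t),\qquad\text{where }\ \chi(t)=\frac1{1+e^{-\sqrt3t}} .
\]

\begin{lem}\label{lem:per}
Given $0<\eps\ll1$, there is $h_0>0$ such that the following holds for $\eta\le h_0$, $|h|\le h_0$ and $h\notin\{0,e_r\}$.
\begin{itemize}
\item[(i)] The set $\{\HH_r=h,\ K_s=0\text{ for }s\ne r\}$ consists of a periodic orbit $P_r$ and its image under the $r$-th half-turn. The two may coincide.
\item[(ii)] On $P_r$ one has $\min K_r<\eps/2$ and $\max K_r>1-\eps/2$. If $K_r$ increases through $\frac12$ at time $0$, then $|K_r(t)-\chi(t)|\le\eps/4$ for $|t|\le|\ln\eps|+1$.
\item[(iii)] Along any orbit in $\{K_s=0\}$, the linearized equation for $(X_s,Y_s)$ decouples and has no nonzero solution bounded on $\R$. In particular, $P_r$ is hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
Omit the index $r$. The equation $\HH_r=h$ can be solved for $\psi$ exactly when
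\[
(A-B)K(1-K)\le h-eK\le(A+B)K(1-K).
\]
By convexity this defines an interval of $K$. It contains $\frac12$ but not $0$ or $1$, and $K(1-K)=O(|h|+\eta)$ at its ends. So the level set is a single closed curve in the $(\psi,K)$ cylinder. It contains no equilibrium, because the critical values of $\HH_r$ on $\Sp$ are $0$, $e_r$ and numbers close to $\frac34$ and $-\frac14$. Where $K$ increases through $\frac12$ we have $\psi=\frac{2\pi}3+O(|h|+\eta)$. This proves (i) and, by continuous dependence, (ii).

At $K_s=0$ the linearization of \eqref{top} is $\dot X=\frac12(B-A-F)Y$, $\dot Y=\frac12(A+B+F)X$. Therefore $\frac d{dt}(XY)\ge\frac14(X^2+Y^2)$. For a bounded solution, $X^2+Y^2$ is thus integrable. The monotone function $XY$ then tends to $0$ at both ends, and so the solution vanishes. Along $P_r$ these equations carry all the nontrivial Floquet multipliers, so none of them has modulus one.
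\end{proof}

\subsection{Transverse heteroclinic orbits}\label{sec:het}

\begin{prop}\label{prop:het}
Let $\eta$ be small and $r\ne s$. For almost every $h$ between $0$ and $-d_{rs}/3$, there is a transverse heteroclinic orbit from $P_r$ to $P_s$ in $\{\HH=h\}$. Along it $0<K_r,K_s<1$.
\end{prop}

\begin{proof}
Suppose first that $N=2$ and $(r,s)=(1,2)$, and write $d=d_{12}$.

\emph{Two hypersurfaces.} Describe the first tuple by $z_1\in\Sp$ and the second by $(K_2,\psi_2)\in\R\times\T$. For $\eta=0$, the sphere $\{K_2=0,\ \psi_2=\frac{2\pi}3\}$ is invariant, with normal rates $\pm\sqrt3$ and unstable manifold $\{\psi_2=\frac{2\pi}3,\ K_2<1\}$. The vector field on it is $(-YZ,-3XZ,4XY)$. The symmetric part of its Jacobian has squared Hilbert--Schmidt norm $8Z^2+\frac92Y^2+\frac12X^2\le2$. So tangent vectors grow at rate at most $\sqrt2<\sqrt3$, and (H1) applies. Flowing the part $K_2\ge0$ of the local unstable manifold for a fixed time, we obtain a backward invariant graph
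\[
\mathcal W^u=\{\psi_2=\Psi^u(z_1,K_2),\ 0\le K_2\le\tfrac34\},\qquad\Psi^u\to\tfrac{2\pi}3\ \text{ in }C^1\text{ as }\eta\to0 .
\]
On it $\dot K_2\ge K_2/4$, by \eqref{eqs}. Exchanging the tuples and reversing time gives a forward invariant graph
\[
\mathcal W^s=\{\psi_1=\Psi^s(z_2,K_1),\ 0\le K_1\le\tfrac34\},\qquad\Psi^s\to-\tfrac{2\pi}3\ \text{ in }C^1,
\]
on which $\dot K_1\le-K_1/4$. Hence, for small $h\notin\{0,e_1,e_2\}$ and up to half-turns, the points of energy $h$ in $\mathcal W^u$ and $\mathcal W^s$ converge uniformly to $P_1$ in the past and to $P_2$ in the future, respectively.

The two graphs are transverse, since $\partial_{\psi_1}\Psi^u$ and $\partial_{\psi_2}\Psi^s$ are small. For the same reason, when $K_1=K_2=x\in(0,\frac12]$, their equations determine $(\psi_1,\psi_2)$ by the contraction principle. This gives a $C^1$ curve $c(x)$ in $\mathcal W^u\cap\mathcal W^s$.

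\emph{The energy along the curve.} Clearly $\HH(c(x))\to0$ as $x\to0$. Along the orbit of $c(\frac12)$, we have $\HH_2\to0$ in the past and $\HH_1\to0$ in the future. So \eqref{work} gives the exact formula
\[
\frac{\HH(c(\frac12))}d=\frac14-\int_{-\infty}^0K_1\dot K_2\,dt+\int_0^\infty K_2\dot K_1\,dt .
\]
As $\eta\to0$, this orbit converges locally uniformly to $K_2=\chi(t)$, $K_1=1-\chi(t)$, and the integrands are $O(e^{-|t|/4})$. The right side therefore tends to
\[
\frac14-2\int_0^{1/2}(1-K)\,dK=-\frac12 .
\]
Thus $\HH\circ c$ takes every value between $0$ and $-d/3$.

\emph{Transversality.} By Sard's theorem for $C^1$ functions of one variable, almost every such value is $h=\HH(c(x))$ with $(\HH\circ c)'(x)\ne0$. The level $\{\HH=h\}$ is then transverse at $c(x)$ to the surface $\mathcal W^u\cap\mathcal W^s$. So it cuts $\mathcal W^u$ and $\mathcal W^s$ in two surfaces that are transverse within the level. Up to half-turns, these are open pieces of $W^u(P_1)$ and $W^s(P_2)$. The half-turn of either sphere fixes the periodic orbit of the other, so we can apply half-turns to obtain a connection from $P_1$ to $P_2$ themselves.

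For general $N$, apply this to the invariant subsystem where $K_l=0$ for $l\ne r,s$. A vector tangent to both $W^u(P_r)$ and $W^s(P_s)$ generates a bounded solution of the linearized equation. By Lemma \ref{lem:per}(iii) it is tangent to the subsystem, and hence to the orbit. Both manifolds have dimension $N$ in a level of dimension $2N-1$, so they are transverse.
\end{proof}

Color each edge $rs$ of the complete graph on $\{1,\dots,N\}$ by the sign of $d_{rs}$. A graph or its complement is always connected, so the edges of one color form a connected graph $\mathcal G$ on all $N$ vertices. By Proposition \ref{prop:het}, there are arbitrarily small $h\ne0$ such that
\begin{equation}\label{network}
\text{for each edge $rs$ of $\mathcal G$, the orbits $P_r$ and $P_s$ are transversally connected in both directions.}
\end{equation}
Any walk on $\mathcal G$ then gives $\zeta'$-chains for every $\zeta'$. One takes long arcs of the connections and joins them by arcs of the $P_r$, with as many turns as desired.

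\subsection{End of the proof of Theorem \ref{thm:geo}}

The invariance of $V_\Lambda$ was shown in Section \ref{sec:nf}. Fix $h$ as in \eqref{network}.

\emph{Item (ii).} Let $\T_r=\pi(P_r\times G)$. The $r$-th tuple contributes a closed curve and three angles, and each other tuple contributes two angles. So $\T_r$ is an invariant torus of dimension $2(N+1)$. It is partially hyperbolic, being the lift of a hyperbolic periodic orbit. Choose $\zeta$ so that the closed $\zeta$-neighborhood of each $P_r$ lifts into $V_r$. Now apply (H3) to a walk through $p_1,p_2,\dots$ and lift the resulting orbit.

\emph{Item (i).} By \eqref{network} and (H2), $P_1$ has a transverse homoclinic orbit $\gamma$ with $0<K_1,K_2<1$. Fix $z\in\gamma$. Its three other images under the group of half-turns are not on $P_1$. They are not on $\gamma$ either, since otherwise $\gamma$ would be periodic. So (H2) gives a small disc $S\ni z$ and an invariant set $Y\cong\Sigma$ in $S$ whose orbits stay away from the other images of $S$.

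Thicken $\pi(S\times G)$ by letting the energy and the six first integrals that generate $G$ vary slightly. This gives a $G$-invariant hypersurface $\Pi\subset V_\Lambda$ transverse to the flow. Its first return map is defined near $\pi(Y\times G)\cong\Sigma\times\T^6$. On that set it is $(\omega,\varphi)\mapsto(\sigma\omega,\varphi+f(\omega))$, where $f$ is the integral of $\dot\varphi$ up to the return time and is therefore continuous.

Suppose finally that the $\la_n$, $n\in\Lambda$, are integers and the equation is \eqref{Beam} or \eqref{Wave}. Consider the angles $\varphi_1-\varphi_3$ and $\varphi_2-\varphi_4$ of the two tuples. They are four independent characters of $G$. In the original time, their velocities are $(\partial_{I_{n_1}}-\partial_{I_{n_3}})\NN$ and $(\partial_{I_{n_2}}-\partial_{I_{n_4}})\NN$. The last sum in \eqref{NF} does not contribute, because $I_{n_1}=I_{n_3}$ and $I_{n_2}=I_{n_4}$. So the four velocities are rational linear combinations of the three functions $1,K_1,K_2$, and a nontrivial integer combination of the four angles is conserved. Let $G_0\cong\T^5$ be the identity component of the kernel of this character. Then $f$ takes values in the Lie algebra $\R^5$ of $G_0$, and $\pi(Y\times G_0)$ is the required invariant set. \qed

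\section{Proof of Theorem \ref{thm:times}}\label{sec:times}

Let $N=2$. We write $K,\psi,A,B,e,d$ for $K_2,\psi_2,A_2,B_2,e_2,d_{12}$, and take $\psi$ modulo $2\pi$.

For $h_1$ in a compact subset of $(0,\frac34)$ and small $\eta$, the curves $\{\HH_1=h_1\}$ are ovals symmetric about $\psi_1=0$. Let $\theta$ be the angle on them that vanishes where $K_1$ is largest and grows at a constant speed $\Omega(h_1)$ under the flow of $\HH_1$. Write $K_1=\KK(\theta,h_1)$. Both $\KK$ and $\Omega$ are analytic, also in the coefficients. A superscript $0$ denotes their values at $\eta=0$.

The function $\KK^0$ is even in $\theta$. The symmetry $(K_1,\psi_1)\mapsto(1-K_1,-\psi_1)$ gives $\KK^0(\theta+\pi,h_1)=1-\KK^0(\theta,h_1)$. The analytic function
\[
\mm(\theta)=\int_\R\KK^0\big(\theta+\Omega^0(h_*)t,h_*\big)\,\dot\chi(t)\,dt
\]
has the same two symmetries, since $\dot\chi$ is an even probability density. As $h_*\to0$ we have $\Omega^0(h_*)\to0$. Also $\KK^0\to1$ locally uniformly in $|\theta|<\frac\pi2$, by Lemma \ref{lem:per}(ii) and monotonicity on half-periods. So we can fix $h_*\in(0,h_0/2)$, depending only on $\eps$, such that
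\begin{equation}\label{hstar}
(\Omega^0)'(h_*)\ne0,\qquad\mm>\tfrac12\ \text{ on }J_+=[-\tfrac\pi3,\tfrac\pi3],\qquad\mm<\tfrac12\ \text{ on }J_-=\pi+J_+ .
\end{equation}

\subsection{Two homoclinic orbits with opposite phase shifts}

\begin{prop}\label{prop:hom}
Let $\rho>0$. If $\eta$ is small enough, there is an open interval of energies $h$, within $\rho$ of $h_*$, for which $P_1$ has two transverse homoclinic orbits $\gamma_\pm$ with these properties.
\begin{itemize}
\item[(i)] Along each, $K$ crosses $\frac12$ exactly twice, both times transversally, and $\max K>1-\rho$.
\item[(ii)] Along each, $|h_1-h|<\rho$ and $\int_\R|\dot\theta-\Omega(h)|\,dt<\rho$.
\item[(iii)] The phase shifts $\Delta_\pm=\int_{\gamma_\pm}(\dot\theta-\Omega(h))\,dt$ satisfy $\Delta_+\Delta_-<0$.
\end{itemize}
\end{prop}

These properties are open in $h$. Arguing by contradiction, it suffices to find one such $h$ for all late terms of some subsequence of any given sequence of Hamiltonians with $\eta\to0$. Below, $o(1)$ refers to this sequence and $h=h_*+o(1)$. Put $\nu=|e|+|d|$. We may assume that $(e,d)/\nu\to(\bar e,\bar d)\neq(0,0)$. Define
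\[
\mu=\sqrt{B^2-A^2},\qquad\ell=\frac1\mu\ln\frac3\nu,\qquad\tau(w)=\ell-\frac1{\sqrt3}\ln|\bar e-\bar dw| .
\]
Let $w=\HH_2/d$ and $y=A+B\cos\psi$, so that $(1-K)y=dw/K-e$. On $\{\HH=h\}$, \eqref{eqs} and \eqref{work} become
\begin{equation}\label{sys}
\begin{gathered}
h_1=h-d\,(w+K_1K),\qquad\dot\theta=\Omega(h_1)\big(1+d\,K\,\partial_{h}\KK\big),\qquad\dot w=-K_1\dot K,\\
\dot\psi=-y+\frac{2d\,w}K-e+d\,K_1,\qquad\Big(\ln\frac K{1-K}\Big)^{\textstyle\cdot}=B\sin\psi .
\end{gathered}
\end{equation}
Fix $w_*$ with $\bar dw_*-\bar e\ne0$. For $w_0$ near $w_*$, let $z(\theta_0,w_0)$ be the point of the energy level with $\theta=\theta_0$, $w=w_0$, $K$ close to $1$, and $\psi=0$ or $\psi=\pi$ according as $\bar dw_*-\bar e$ is positive or negative. At this point
\begin{equation}\label{init}
(1-K)y=\nu\,(\bar dw_0-\bar e+o(1)).
\end{equation}
These points form a section transverse to the flow, since $\dot\psi=-y+o(1)\ne0$.

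\begin{lem}\label{lem:pass}
For $\theta_0\in\T$ and $w_0$ in a fixed neighborhood of $w_*$, there is a function
\[
\Phi(\theta_0,w_0)=w_0+\mm\big(\theta_0+\Omega(h)\tau(w_0)\big)+o(1)\qquad\text{in }C^1
\]
such that $z(\theta_0,w_0)\in W^s(P_1)$ whenever $\Phi(\theta_0,w_0)=0$.
\end{lem}

\begin{proof}
\emph{From $K=\frac12$ to $P_1$.} For $\eta=0$, the stable manifold of $P_1$ is $\{h_1=h,\ \psi=-\frac{2\pi}3,\ K<1\}$. Its part $K\le\frac12$ depends smoothly on $h$ and on the coefficients, and on it $\dot K\le-K/4$. On its boundary $K=\frac12$, the function $\HH_2$ is thus smooth in $\theta$, $h$ and the coefficients. It vanishes for $d=0$, by \eqref{work}. Hence $w^s(\theta)=\HH_2/d$ is also smooth in all these variables, and converges in $C^1$. Since $w^s=\int_0^\infty K_1\dot K\,dt$, dominated convergence identifies the limit:
\begin{equation}\label{ws}
w^s(\theta)=-\int_0^\infty\KK^0\big(\theta+\Omega^0(h_*)t,h_*\big)\dot\chi(t)\,dt+o(1)\qquad\text{in }C^1 .
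\end{equation}

\emph{From the section to $K=\frac12$.} We follow $z(\theta_0,w_0)$ for $0\le t\le\tau(w_*)+1$. We let $(\theta_0,w_0)$ range over a small fixed complex neighborhood of $\T\times\{w_*\}$, continuing $\tau=\tau(w_0)$ analytically. By Cauchy's inequalities, the uniform estimates below then hold also for derivatives with respect to real data.

Let $\tilde\psi$ solve $\dot{\tilde\psi}=-\tilde y$, where $\tilde y=A+B\cos\tilde\psi$, with $\tilde\psi(0)=\psi(0)$. Then
\[
\sin\tilde\psi\le0,\qquad\dot{\tilde y}=\tilde y\,B\sin\tilde\psi,\qquad\frac1{\tilde y}=\frac{\pm B\cosh\mu t-A}{\mu^2},
\]
with the upper sign if $\psi(0)=0$. Suppose, as a bootstrap hypothesis, that $w$, $K$ and $1/K$ stay bounded and $\mathrm{Im}\,\theta$ stays small. Then \eqref{sys} gives
\begin{equation}\label{theta}
h_1=h+O(\nu),\qquad\theta=\theta_0+\Omega(h)t+O(\nu\ell).
\end{equation}
The difference $q=\psi-\tilde\psi$ satisfies $\dot q=qB\sin\tilde\psi+O(|q|^2+\nu)$. Since $\sin\tilde\psi\le0$, we get $q=O(\nu\ell)$. Therefore $\int_0^tB\sin\psi=\ln(\tilde y(t)/\tilde y(0))+O(\nu\ell^2)$. With \eqref{init} and the last equation in \eqref{sys}, this yields
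\begin{equation}\label{Kest}
\frac{1-K}K=(1+o(1))\,\big(1\mp e^{-\mu t}+e^{-2\mu t}\big)\,e^{\mu(t-\tau)} .
\end{equation}
The right side is bounded and has positive real part. So $K$ and $1/K$ are bounded, and
\begin{equation}\label{plateau}
|1-K|+|\dot K|+|w-w_0|\le C\,|e^{\mu(t-\tau)}|,
\end{equation}
with constants independent of the bootstrap bounds. Together with \eqref{theta}, this closes the bootstrap.

For bounded $t-\tau$, \eqref{Kest} gives $K=\chi(\tau-t)+o(1)$, and then $\dot K=-\dot\chi(t-\tau)+o(1)$. So, for real data, $K$ first reaches $\frac12$ at time $\tau+o(1)$, and does so transversally. Put $\vartheta=\theta_0+\Omega(h)\tau$. Integrating $\dot w=-K_1\dot K$ with the help of \eqref{theta} and \eqref{plateau}, we find at that time
\[
\theta=\vartheta+o(1),\qquad w=w_0+\int_{-\infty}^0\KK^0\big(\vartheta+\Omega^0(h_*)t,h_*\big)\dot\chi(t)\,dt+o(1)\qquad\text{in }C^1 .
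\]
A point of the energy level with $K=\frac12$ and $\sin\psi<0$ is determined by $(\theta,w)$. So we take $\Phi=w-w^s(\theta)$ and use \eqref{ws}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
\emph{Choice of the energy.} Consider
\[
\Theta(\vartheta)=\vartheta+\frac{\Omega^0(h_*)}{\sqrt3}\ln|\bar e+\bar d\,\mm(\vartheta)| .
\]
If $\bar e+\bar d\,\mm$ has a zero in $J_+$, then $\Theta(J_+)$ contains a half-line. Otherwise it contains an interval of length $2\pi/3$, because $\mm$ takes equal values at the ends of $J_+$. The same holds for $J_-$. Modulo $\pi$, the two images therefore overlap in a set of positive measure. Discard the critical values of $\Theta$ and the images of the finitely many zeros of $\mm'$. We obtain $c\in\R$ and $\vartheta_\pm\in J_\pm$ with
\[
\Theta(\vartheta_\pm)\equiv c\pmod\pi,\qquad\Theta'(\vartheta_\pm)\ne0,\qquad\mm'(\vartheta_\pm)\ne0 .
\]
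Since $\ell\to\infty$ and $(\Omega^0)'(h_*)\ne0$, we can choose $h=h_*+o(1)$ with $\Omega(h)\ell\equiv c\pmod{2\pi}$.

\emph{Transversality.} Fix a sign. Put $w_*=-\mm(\vartheta_\pm)$ and $\theta_*=\Theta(\vartheta_\pm)-c$, which is $0$ or $\pi$ modulo $2\pi$. The leading term of $\Phi$ vanishes at $(\theta_*,w_*)$, with gradient $(\mm'(\vartheta_\pm),\Theta'(\vartheta_\pm))$. So $\Phi$ has a zero $(\theta_*,w_*+o(1))$ at which neither partial derivative vanishes. Near it $W^s(P_1)$ cuts the section along $\{\Phi(\theta,w)=0\}$. By reversibility, $W^u(P_1)$ cuts it along $\{\Phi(-\theta,w)=0\}$. Both curves pass through this zero, and their normals $(\pm\partial_\theta\Phi,\partial_w\Phi)$ are independent. This gives a transverse homoclinic orbit $\gamma_\pm$, symmetric about $t=0$. Item (i) follows from \eqref{Kest} and the decay of $K$ after the crossing.

\emph{Phase shifts.} By \eqref{sys}, with all functions evaluated at energy $h$,
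\[
\dot\theta-\Omega=d\,\big[\Omega K\partial_h\KK-\Omega'\,(w+K\KK)\big]+O\big(d^2(K+|w|)\big).
\]
After the crossing, $|w|\le K$ and $K$ decays exponentially, so these times contribute $O(d)$ to the integrals. Hence $\int|\dot\theta-\Omega|\,dt=O(d\ell)=o(1)$. As $h_1=h+O(d)$, this proves (ii). For $0\le t\le\tau$, \eqref{plateau} lets us replace $(K,w)$ by $(1,w_0)$ at a cost $O(d)$. By \eqref{theta} we may then average in $\theta$. The mean of $\KK^0$ is $\frac12$ at every energy, so
\[
\Delta_\pm=2d\ell\,\Big[(\Omega^0)'(h_*)\big(\mm(\vartheta_\pm)-\tfrac12\big)+o(1)\Big].
\]
Item (iii) now follows from \eqref{hstar}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:times}}

Apply Proposition \ref{prop:hom} with $\rho$ small in terms of $\eps$ and $h_*$. The periods $2\pi/\Omega(h)$ that it provides fill an open interval. For every large $\TT$ this interval contains $\TT/n$ for some integer $n\ge4$. Fix the corresponding $h$. Let $\theta_+$ be the value of $\theta$ when $K$ increases through $\frac12$ on $\gamma_+$, and put
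\[
Q(t)=\KK(\theta_++\Omega(h)t,h).
\]
This function is $\TT$-periodic and has the required range, by Lemma \ref{lem:per}(ii).

Take $\zeta$ very small and $\zeta'$ as in (H3). Fix an arc of each $\gamma_\pm$ that starts and ends within $\zeta'$ of the point $\theta=0$ of $P_1$. Take it so long that it contains both crossings and its phase shift is within $\zeta$ of $\Delta_\pm$. Call these two arcs \emph{excursions}. We use chains that begin and end with half-infinite arcs of $P_1$ and contain excursions numbered $0,\dots,k$, separated by whole turns of $P_1$. Excursion $0$ is the arc of $\gamma_+$.

On the orbit that follows such a chain, $K$ crosses $\frac12$ exactly twice in each excursion and nowhere else. Let $t_j$ be the upward crossings, with $t_0=0$, and $\bar t_j$ the downward ones. The bounds on $\sup K$ and $\inf K$ are clear. If $n_j$ turns precede excursion $j$, then
\[
t_j-t_{j-1}=n_j\TT/n+b_j+O(\zeta),
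\]
where $b_j$ depends only on the signs of excursions $j-1$ and $j$. So for $m_j\ge M_0$, and whatever these signs, some $n_j\ge1$ gives $m_j\TT<t_j-t_{j-1}<(m_j+1)\TT$.

It remains to choose the signs so that $E(t)=\theta(t)-\theta_+-\Omega(h)t$ stays small. Let $E_j$ be its value at the end of excursion $j$. By (H3)(a) there is $C$, independent of $\zeta$ and of the chain, such that
\[
|E_0|\le\rho+C\zeta,\qquad|E_{j+1}-E_j-\Delta_\pm|\le C\zeta,
\]
where $\pm$ is the sign of excursion $j+1$. Suppose the chain has been chosen up to excursion $j$. Let $E_j'$ be the value of $E_j$ for the continuation that stays on $P_1$. By (H3)(b), $|E_j-E'_j|\le C\zeta$ for \emph{every} continuation. Choose the next sign so that $\Delta_\pm E_j'\le0$, and then choose $n_{j+1}$.

We may assume $2C\zeta<\min|\Delta_\pm|$, and we know that $|\Delta_\pm|<\rho$. If $|E_j|>C\zeta$, the increment $E_{j+1}-E_j$ has the sign opposite to $E_j$ and size at most $2\rho$. Otherwise $|E_{j+1}|\le\rho+2C\zeta$. By induction, $|E_j|\le2\rho$ for all $j$. Proposition \ref{prop:hom}(ii) then gives $|E(t)|\le4\rho$ and $|h_1-h|\le2\rho$ for all $t\in\R$. Hence $|K_1-Q|\le C'\rho\le\eps$, where $C'$ depends only on $h_*$. Lemma \ref{lem:approx}, applied as at the end of Section \ref{sec:red}, completes the proof. \qed

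\section{Passing the beating between tuples: Proof of Theorem \ref{thm:travel}}\label{sec:travel}

Take $h$ as in \eqref{network}, with $|h|$ smaller than $h_0$ and than every nonzero $|e_r|$. For each of the finitely many $\omega$, fix a walk on $\mathcal G$ that stops at $\omega_1,\dots,\omega_k$ and passes through every vertex between consecutive stops. Choose $\zeta\le\eps/4$ so small that the timing errors in (H3)(a) add up to less than $1$ along each walk.

Build a $\zeta'$-chain along the walk, with at least one full turn at each vertex. At the $p$-th stop, mark a time at which $K_{\omega_p}$ increases through $\frac12$. Add turns so that the arc extends at least $|\ln\eps|+2$ on both sides of the mark.

We can make the time from the first mark to the last independent of $\omega$. By transversality, each chain continues to all energies $h'$ in a small interval around $h$. On this interval the period $T_1(h')$ of $P_1$ is not constant, because it is analytic and tends to infinity as $h'\to0$. Add $n$ turns to one arc of $P_1$ between the first two stops. The time in question becomes $b_\omega(h')+nT_1(h')$, with $b_\omega$ continuous. For large $n$, the ranges of these functions for $n$ and $n+1$ overlap, so together they cover a half-line. We choose one value $T_*$ common to all these half-lines, and for each $\omega$ a pair $(h',n)$ that realizes it.

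Follow the chain by an orbit, with the first mark at time $|\ln\eps|$. Let $[\alpha_p,\beta_p]$ be the interval of radius $|\ln\eps|$ about the $p$-th mark. Move $\beta_k$ by less than $1$ so that it equals $T=T_*+2|\ln\eps|$.

On $[\alpha_p,\beta_p]$ we have $K_r\le\zeta$ for $r\ne\omega_p$. By Lemma \ref{lem:per}(ii), $K_{\omega_p}$ is within $\eps/4+\zeta$ of a translate of $\chi$ there, and a translate $Q(\cdot-t_p)$ is within $\eps/4$ of the same function. By periodicity we may take $t_p>0$. On $[\beta_p,\alpha_{p+1}]$ the orbit follows a full turn of every $P_r$, so $\sup K_r\ge1-\eps/2-\zeta$. Lemma \ref{lem:approx} completes the proof. \qed

\appendix
\section{Existence of admissible sets}\label{app:sets}

\paragraph{Beam and Hartree equations.} The relation in $1_\Lambda$ reads $(n-n')\cdot(n''-n')=0$. Resonant tuples are the rectangles $(n,\,n+v,\,n+v+tv^\perp,\,n+tv^\perp)$. Each failure of $1_\Lambda$--$3_\Lambda$, and each coincidence of two modes, is a polynomial equation in the $5N$ parameters.

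None of these equations is an identity. Within one rectangle, only consecutive vertices form a right angle. A right angle that involves different rectangles is destroyed by translating one of them, and so is a coincidence between them or a failure of $2_\Lambda$. Finally, $3_\Lambda$ holds when all products $n\cdot n'$ are positive.

Let $D=D(N)$ be the degree of the product of these polynomials. It cannot vanish on a whole grid with $D+1$ values in each coordinate. Take such a grid with $n\in\Zo$ within $O(D)$ of $(R,0)$, and with $v\in2\Z^2$ and $t\in\Z$ of size $O(D)$. For large $R$ all the resulting modes satisfy \eqref{annulus}. This proves Remark \ref{rmk:many}.

In the same way we can require that, for $r\ne s$, the sixteen differences $n_i^{(r)}-n_j^{(s)}$ be distinct up to sign. Then \eqref{nondegV} excludes only finitely many hyperplanes of potentials.

\paragraph{Complex Wave equation.} Identify $\R^2$ with $\mathbb C$ and write $n=z^2$. If
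\[
z_2=z_1\cos t+z_3\sin t,\qquad z_4=-z_1\sin t+z_3\cos t,
\]
then the $z_j^2$ satisfy both resonance relations. Put $[z,z']=(\mathrm{Im}\,z\overline{z'})^2$. Squaring the relation in $1_\Lambda$ gives $[z,z'']=[z,z']+[z',z'']$.

Again no forbidden relation is an identity. Within a tuple, the brackets of the sides and diagonals are proportional to $\sin^2t$, $\cos^2t$ and $1$, like the squared distances in a rectangle. If neither $z$ nor $z''$ is in the tuple of $z'$, make that tuple large. If exactly one of them is, shrink the other tuple to $0$. For $2_\Lambda$, take $z_3=0$. So the good parameters form an open dense set.

The parameters with $z_1,z_3$ of the form $(\text{odd}+\ii\,\text{even})/\text{odd}$ and $(\cos t,\sin t)$ of the form $(\text{odd},\text{even})/\text{odd}$ are dense too. For them $z_2,z_4$ have the same form as $z_1,z_3$. Choose good parameters of this kind near $z_1=1$, $z_3=\ii$, and multiply all the $z_j$ by an odd common denominator. The squares then lie in $\Zo$, have integer lengths, and form an $\eta/2$-admissible set. For every large $R$, an odd multiple of this set satisfies \eqref{annulus}.

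\section{The real Wave equation: Proof of Proposition \ref{prop:false}}

(i) Let $n\in\Lambda$ have maximal length, so that $3n\in\Zo\setminus\Lambda$. The monomial $a_n^3\overline{a_{3n}}$ is resonant and has a positive coefficient in $\int u^4$. At a point where only $a_n$ is nonzero, the vector field of $\NN$ therefore has a nonzero $3n$-component.

(ii) We may take the $u_n$ to be the Fourier coefficients of $u$. Let $n\in F$ have maximal length $\la$. Then $3n\notin F$, and $(n,n,n)$ is the only triple in $F$ with sum $3n$. Hence
\[
\ddot u_n+\la^2u_n=O(\de^3),\qquad\ddot u_{3n}+9\la^2u_{3n}=-u_n^3+o(\de^3),\qquad u_{3n}=o(\de).
\]
Interpolating between each function and its second derivative gives $\dot u_n=O(\de)$ and $\dot u_{3n}=o(\de)$. By variation of constants, $u_n=\de(b_+e^{\ii\la t}+b_-e^{-\ii\la t})$ with $b_\pm=O(1)$ and $\dot b_\pm=O(\de^2)$.

Multiply the second equation by $\de^{-1}e^{\mp3\ii\la t}$ and integrate over any interval $I\subset[0,\de^{-2}T]$. The left side gives only boundary terms, which are $o(1)$. The oscillating terms on the right give $O(\de^2)$ after integration by parts. What remains is $\de^2\int_Ib_\pm^3\,dt=o(1)$, uniformly in $I$. The functions $b_\pm^3$ are uniformly Lipschitz in $\de^2t$, so $b_\pm=o(1)$ uniformly. Thus $u_n=o(\de)$. Remove $n$ from $F$ and repeat.

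The solutions asserted in Theorems 1.3 and 1.4 of \cite{GGMP} satisfy the hypotheses of (ii) with $F=\Lambda\cup(-\Lambda)$. They have size of order $\de$, which contradicts its conclusion. \qed

\end{document}
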